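# A short proof of the even case of the Dixon–Pressman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k=2r$ with $1\le r<n$. Brassil and Reichstein proved that, for $n\times n$ matrices $A_1,\dots,A_k$ in general position, the operator $X\mapsto s_{k+1}(A_1,\dots,A_k,X)$ has nullity $k$, provided the characteristic does not divide $2(2r+1)r!$. We give a short elementary proof by induction on $n$. It works in every characteristic other than 2, and this exception is necessary.

## 1. Introduction

Let $F$ be an infinite field and let $M_n$ be the algebra of $n\times n$ matrices over $F$. The standard polynomial

$$s_m(X_1,\dots,X_m)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(m)}$$

is multilinear and alternating. For $A=(A_1,\dots,A_k)\in M_n^k$, define

$$L_A\colon M_n\to M_n,\qquad L_A(X)=s_{k+1}(A_1,\dots,A_k,X).$$

**Theorem.** *Suppose that $\operatorname{char}F\ne2$ and that $k$ is even with $2\le k\le 2n-2$. Then, for all $A$ in a nonempty Zariski-open subset of $M_n^k$, the kernel of $L_A$ has dimension $k$, with basis $A_1,\dots,A_k$.*

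**Previous results.** The Amitsur–Levitzki theorem [1] says that $L_A=0$ when $k\ge 2n-1$. For $2\le k\le 2n-2$ and $F=\mathbb R$, Dixon and Pressman [3] conjectured that the generic nullity of $L_A$ is $k$ when $k$ is even. For odd $k$ they conjectured $k+1$ if $n$ is even and $k+2$ if $n$ is odd. They proved that these numbers are lower bounds.

Brassil and Reichstein [2, Theorem 1.2] proved the even case $k=2r$ over infinite fields whose characteristic does not divide $2(2r+1)r!$. Their proof replaces $L_A$ by matrices of initial coefficients for a monomial order. It then classifies the graphs that give the leading monomials and evaluates signed counts of Eulerian paths on several families of graphs. Lin, Tang and Zhao [4] recently proved the odd case in characteristic zero. For the even case they cite [2], and I know of no other proof of it.

**What is new.** The proof below needs no monomial order and no classification of graphs. It has two steps.

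1. At the smallest size, where $k=2n-2$, we take the $n$ matrix units of a directed cycle together with $n-2$ diagonal matrices. Every off-diagonal matrix unit is then an eigenvector of $L_A$, and the eigenvalue we need is a sum of four signs.
2. To pass from $n$ to $n+1$, we pad the matrices with zeros and perturb just one of them. A single block computation shows that the generic nullity does not increase.

The Theorem contains that of [2] and also covers all odd characteristics dividing $(2r+1)r!$. Section 6 shows that characteristic 2 must be excluded. No result from the references is used in the proofs.

**Sources of ideas.** Reading products of matrix units as walks is Swan's method [5]. The staircase in Lemma 1 is the classical one from the theory of polynomial identities (see [1]), and weighted cyclic shifts are used in [2]. For odd $k$, the paper [4] also treats the smallest size first, one open condition at a time, and then enlarges the matrices by padding and perturbing. It uses different matrices, and its induction goes from $n$ to $n+2$.

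## 2. Preliminaries

We use two elementary facts.

**Open conditions.** If the entries of a matrix are polynomial functions on $F^N$, then a lower bound on its rank is a Zariski-open condition, since it says that some minor is nonzero. As $F$ is infinite, finitely many nonempty open subsets of $F^N$ have a common point. Thus *finitely many open conditions that can be met separately can be met simultaneously.*

**Walks.** Regard the matrix unit $E_{ij}$ as an arrow $i\to j$. A product of matrix units equals $E_{ab}$ if its arrows, in order, form a walk from $a$ to $b$. It is zero if they do not form a walk. So the value of $s_m$ on matrix units is a signed sum over the walks that use each of the $m$ arrows once.

In Lemmas 1 and 2 we read row and column indices modulo $n$, where $n\ge2$, and put

$$e_i=E_{ii},\qquad f_i=E_{i,i+1}.$$

The $e_i$ are loops, and $f_1,\dots,f_n$ form a directed cycle.

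**Lemma 1.** *If $1\le m\le 2n-1$, then $s_m(B_1,\dots,B_m)$ is invertible for some $B_1,\dots,B_m\in M_n$.*

*Proof.* Let $B_j$ range over the span of the $e_i$ for odd $j$, and over the span of the $f_i$ for even $j$. Put $h=\lfloor m/2\rfloor<n$. Every walk in the expansion of $s_m(B)$ takes $h$ steps along the cycle, so

$$s_m(B)=\sum_{i=1}^n w_i(B)\,E_{i,i+h}$$

for some polynomials $w_i$. Given $i$, let $B$ consist of the first $m$ terms of the staircase $e_i,f_i,e_{i+1},f_{i+1},\dots$. The vertices $i,\dots,i+h$ are distinct, so these arrows form a walk only in the given order, and $w_i(B)=1$.

Hence some $B$ meets all the open conditions $w_i(B)\neq0$ at once. For this $B$, the matrix $s_m(B)$ has exactly one nonzero entry in each row and each column. ∎

From now on assume $\operatorname{char}F\ne2$, fix an even $k\ge2$, and put

$$d(n)=\min_{A\in M_n^k}\dim\ker L_A .$$

The minimum is attained on a nonempty open subset of $M_n^k$.

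## 3. The smallest size

**Lemma 2.** *If $k=2n-2$, then $d(n)\le k$.*

*Proof.* For $n=2$, take $A=(I,e_1)$. Then $L_A(X)=e_1X-Xe_1$, which has nullity 2.

Let $n\ge3$ and take

$$A=(f_1,\dots,f_n,D_1,\dots,D_{n-2}),$$

where $D=(D_1,\dots,D_{n-2})$ is a tuple of diagonal matrices. Expand each $D_j$ in the loops $e_i$. The cycle, together with any loops, enters each vertex as often as it leaves it. So a walk made of these arrows and one further arrow $a\to b$ runs from $a$ to $b$ if $a\ne b$, and is closed if $a=b$. Therefore $L_A$ preserves the space of diagonal matrices, and

$$L_A(E_{ab})=c_{ab}(D)\,E_{ab}\qquad(a\ne b)$$

for some polynomials $c_{ab}$. It suffices to find $D$ such that

* **(a)** $c_{ab}(D)\ne0$ for each of the $n(n-2)$ pairs with $b\ne a,a+1$;
* **(b)** $L_A$ has rank at least 2 on the diagonal matrices.

Indeed, these give $\operatorname{rank}L_A\ge n(n-2)+2=n^2-k$.

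The conditions are open, so we may meet them one at a time. Shifting all indices cyclically only permutes the $f_i$ and preserves the space of diagonal matrices, so in (a) we may assume $a=1$. For both (a) and (b) we take $D=(e_3,\dots,e_n)$.

*Condition (a).* Let $X=E_{1b}$ with $3\le b\le n$. A walk from $1$ to $b$ using all the arrows passes just once through each vertex other than $1$ and $b$. It must take the loop at that vertex, if there is one, as it passes. So it contains the two unbroken segments

$$P=f_1f_2\,(e_3f_3)\cdots(e_{b-1}f_{b-1}),\qquad Q=f_b\,(e_{b+1}f_{b+1})\cdots(e_nf_n),$$

where either list of bracketed factors may be empty. Both $P$ and $X$ go from $1$ to $b$, while $Q$ goes from $b$ to $1$. The only other arrow is the loop $e_b$. Hence there are exactly four walks:

$$P\,e_b\,Q\,X,\qquad P\,Q\,X\,e_b,\qquad X\,e_b\,Q\,P,\qquad X\,Q\,P\,e_b .$$

The word $P$ has even length, so its position does not affect the sign. The words $e_b$, $Q$, $X$ have odd length. Relative to the first walk, they are permuted cyclically in the second and third, and by a transposition in the fourth. Thus

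$$c_{1b}(D)=\pm(1+1+1-1)=\pm2\ne0 .$$

*Condition (b).* For $X=e_1$, every walk goes once around the cycle. So the walks are the cyclic rotations of

$$e_1f_1f_2\,(e_3f_3)\cdots(e_nf_n).$$

This word has odd length $2n-1$, so all its rotations have the same sign. One rotation starts at vertex 2, and two start at each other vertex. Hence $L_A(e_1)=\pm(2I-e_2)$. In the same way, $L_A(e_2)=\pm(2I-e_1)$. These two matrices are linearly independent, because $I,e_1,e_2$ are linearly independent for $n\ge3$. ∎

## 4. Adding a row and a column

**Lemma 3.** *If $k\le 2n-2$, then $d(n+1)\le d(n)$.*

*Proof.* By Lemma 1 and openness, we can choose $A\in M_n^k$ such that $\dim\ker L_A=d(n)$ and both

$$S=s_k(A_1,\dots,A_k)\quad\text{and}\quad T=s_{k-1}(A_1,\dots,A_{k-1})$$

are invertible. Choose a column vector $u$ and a row vector $v$ with

$$vTS^{-1}Tu\ne0. \tag{1}$$

For a parameter $t$, consider the following matrices of size $n+1$:

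$$\tilde A_i=\begin{pmatrix}A_i&0\\0&0\end{pmatrix}\ \ (i<k),\qquad \tilde A_k=\begin{pmatrix}A_k&u\\ tv&0\end{pmatrix},\qquad \tilde X=\begin{pmatrix}X&x\\ ty&z\end{pmatrix}.$$

Here $X\in M_n$, $x$ is a column vector, $y$ is a row vector, and $z\in F$.

At $t=0$ all these matrices are block upper triangular. So is $L_{\tilde A}(\tilde X)$, and its diagonal blocks are then $L_A(X)$ and $s_{k+1}(0,\dots,0,z)=0$. Thus the last row of $L_{\tilde A}(\tilde X)$, as a polynomial in $t$, is divisible by $t$. It follows that

$$\Phi_t(X,x,y,z)=\begin{pmatrix}I&0\\0&t^{-1}\end{pmatrix}L_{\tilde A}(\tilde X)$$

is a linear map whose coefficients are polynomials in $t$. In particular $\Phi_0$ is defined, and its upper left block is $L_A(X)$. For $t\ne0$, the maps $\Phi_t$ and $L_{\tilde A}$ have the same nullity. By openness, some $t\ne0$ in $F$ satisfies $\operatorname{rank}\Phi_t\ge\operatorname{rank}\Phi_0$. Hence

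$$d(n+1)\le\dim\ker\Phi_0 .$$

It therefore suffices to show that the map

$$\ker\Phi_0\to\ker L_A,\qquad (X,x,y,z)\mapsto X \tag{2}$$

is injective.

Put $X=0$ and expand $L_{\tilde A}(\tilde X)$ by blocks. Each term is a product of $A_1,\dots,A_{k-1}$, one of $A_k,u,tv$, and one of $x,ty,z$, in an order allowed by block multiplication. Write $W$ for any ordering of $A_1,\dots,A_k$, and $W'$ for any ordering of the nonempty list $A_1,\dots,A_{k-1}$. The table lists all terms outside the upper left block, with signs relative to the sign of $W$ or $W'$.

| Block | Terms | Respective signs |
|---|---|---|
| upper right | $Wx$ and $W'uz$ | $1$ and $1$ |
| lower left | $t\,yW$ and $t\,zvW'$ | $(-1)^k$ and $(-1)^{k}(-1)^{k-1}$ |
| lower right | $t\,yW'u$ and $t\,vW'x$ | $(-1)^k$ and $(-1)^{k-1}$ |

The signs come from moving $y$ or $z$ to the front past $k$ factors, and from moving $v$ past the $k-1$ factors of $W'$. Summing over the orderings, and using that $k$ is even, we get

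$$\Phi_0(0,x,y,z)=\begin{pmatrix}0&Sx+zTu\\ yS-zvT&\ yTu-vTx\end{pmatrix}.$$

Suppose this matrix is zero. The off-diagonal blocks give $x=-zS^{-1}Tu$ and $y=zvTS^{-1}$. The lower right entry then gives

$$2z\cdot vTS^{-1}Tu=0 .$$

By (1) we have $z=0$, and so $x=0$ and $y=0$. Thus (2) is injective. ∎

## 5. Proof of the Theorem

Lemma 2 gives $d(n)\le k$ for $n=k/2+1$, and Lemma 3 extends this to every larger $n$. So $\dim\ker L_A\le k$ on a nonempty open subset of $M_n^k$.

Since $k\le n^2$, linear independence of $A_1,\dots,A_k$ is also a nonempty open condition. Each $A_i$ lies in $\ker L_A$, because $s_{k+1}$ is alternating. On the intersection of the two open sets, $A_1,\dots,A_k$ is therefore a basis of $\ker L_A$. ∎

## 6. Characteristic 2 must be excluded

The following parity argument is analogous to the one that gives the lower bound for odd $k$; see [4, §2.1].

**Proposition.** *If $\operatorname{char}F=2$ and $k\ge1$, then $L_A$ has even rank for every $A\in M_n^k$. In particular, if $n$ is odd and $k$ is even, the nullity of $L_A$ is never $k$.*

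*Proof.* The trace pairing is nondegenerate, so the bilinear form $\beta(X,Y)=\operatorname{tr}(L_A(X)Y)$ has the same rank as $L_A$. In characteristic 2,

$$\beta(X,X)=\sum_{(U,V)}\operatorname{tr}(UXVX),$$

where $(U,V)$ runs over the ordered pairs of possibly empty words that together use each letter $A_i$ exactly once. Exchanging $U$ and $V$ preserves the trace, and it fixes no pair because $k\ge1$. So the terms cancel in pairs. Thus $\beta$ is alternating and has even rank. ∎
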